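\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Horseshoes and Islands in Gauge Theoretic Chaos.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the spatially homogeneous Maxwell Chern-Simons Higgs, Yang-Mills Chern-Simons Higgs and non-Abelian Chern-Simons Higgs systems have horseshoes at every large energy $E$, for all couplings. In specified ranges of the angular momentum, the topological entropy and the largest Lyapunov exponent have exact order $E^{1/4}$ in the first two systems and $E^{1/3}$ in the third. In the Maxwell system this law holds precisely when the angular momentum is $O(E^{3/4})$. With a non-zero topological mass, that system also has arbitrarily many KAM islands on a set of energies of density one. No numerical input is used.
\end{abstract}

\section{Introduction.}

Chaos and gauge symmetry meet already in the simplest gauge fields, those that depend on time alone. The word chaos, however, covers statements of very different strength. A system may fail a test for integrability. It may provably lack a further integral. Or it may contain a horseshoe, whose real orbits reproduce every sequence of coin tosses. Only the last statement asserts irregular motion, and it comes with a rate, the topological entropy. This paper proves statements of the last kind for gauge theories with Chern-Simons and Higgs terms.

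The subject began with the work of Matinyan, Savvidy and others on Yang-Mills (YM) mechanics [3],[4]. Bambah, Mukku, Sriram and Lakshmibala [1],[2] extended it to the Maxwell Chern-Simons Higgs (MCSH), Yang-Mills Chern-Simons Higgs (YMCSH) and non-Abelian Chern-Simons Higgs (NACSH) systems. They showed that MCSH fails the Painlev\'e test, and they found positive Lyapunov exponents numerically. They asked whether the passage from order to chaos is sharp. They also called for an analytical account of the repeated appearance and disappearance of KAM tori in their data.

The rigorous results known to us for such systems concern the absence of integrals. Ziglin [5] excluded meromorphic, and later real-analytic, integrals for the $x^2y^2$ potential. Differential Galois and Darboux methods have been applied to its deformations and to planar systems with gyroscopic terms [6]. The dynamics itself has been explored numerically. This includes order-chaos transitions in the energy [7], the loss of chaos at large angular momentum [8], and the stability of periodic orbits at and near the $x^2y^2$ limit [11]. The law $E^{1/4}$ for the Lyapunov exponent rests on scaling and simulation [9], and a general bound linear in $E$ has been conjectured [10]. We know of no earlier proof of positive entropy at all large energies and couplings for the systems of [1].

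We give such a proof, with upper bounds of the same order. We then determine the scale of angular momentum at which chaos of this strength ends in MCSH. Finally we find the high energy limit of a MCSH return map and use it to construct KAM islands. Section 2 sets up the systems, states the results and builds the horseshoes. Section 3 treats the upper bounds and the islands. Table 1 compares the outcome with [1].

\begin{table}[h]
\centering
\caption{Findings of [1] and the corresponding results.}
\vspace{0.1in}
\begin{tabular}{||p{5.3cm}|p{7.3cm}||}\hline\hline
{\bf In [1].} & {\bf Proved here.}\\ \hline\hline
MCSH fails the Painlev\'e test & Horseshoes; no further real-analytic integral\\ \hline
Numerical chaos in YMCSH and NACSH & Entropy of exact order $E^{1/4}$ and $E^{1/3}$\\ \hline
YMCSH exponent nearly linear in $E$ & Every exponent is at most an explicit multiple of $E^{1/4}$\\ \hline
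Question of a sharp transition & MCSH threshold at angular momentum of order $E^{3/4}$\\ \hline
Tori appear and disappear & Explicit stability windows; arbitrarily many islands at energies of density one\\ \hline
\end{tabular}
\end{table}

\section{Motivation and History of the Problem.}

Homogeneous fields solve the full field equations, and on a spatial torus they have finite energy. A horseshoe among them is therefore an invariant set of the field theory.

The gauge couplings vanish along certain directions, and this produces long channels in configuration space. The picture of adiabatic excursions into a channel, separated by short encounters with the origin, is an old one [4],[8]. Treating an encounter as scattering by a parabolic barrier is standard in the theory of preheating [12]. That linear scattering followed by a strong twist yields horseshoes is known for loops to a saddle-centre [13], and long excursions supply the twist in the Sitnikov problem [14]. We borrow these ideas. Here there is no equilibrium at the end of the channel and the transverse frequency is unbounded, so the estimates have to be made afresh.

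We work in the gauge $A_0=0$ and scale the gauge coupling to one. The YMCSH Lagrangian, for $A_1,A_2,\phi\in\mathbb R^3$, is
\begin{align}
{\cal L}&=\tfrac12(\dot A_1^2+\dot A_2^2+\dot\phi^2)+m(\dot A_1\cdot A_2-\dot A_2\cdot A_1)-V,\label{lag}\\
V&=\tfrac12\big(|A_1\times A_2|^2+|A_1\times\phi|^2+|A_2\times\phi|^2\big)+\tfrac a4(\phi^2-v^2)^2,\nonumber
\end{align}
with $m,a\ge0$. With $p_1=\dot A_1+mA_2$ and $p_2=\dot A_2-mA_1$, Gauss' law reads $\sum A_i\times p_i+\phi\times\dot\phi=0$. The energy $E=\frac12(\dot A_1^2+\dot A_2^2+\dot\phi^2)+V$ and the angular momentum $\ell=A_1\cdot p_2-A_2\cdot p_1$ are conserved. The equations of [1] correspond to $a=\kappa/4m$ and $v^2=2m$, after a rescaling of $\phi$.

The sector $A_i=y_ie_3$, $\phi=xe_1$ is invariant and satisfies Gauss' law. After a rescaling it is the MCSH system of [1], with $a=\lambda/4e^2$. In a frame rotating with frequency $m$ it has the Hamiltonian
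\begin{equation}\label{model}
H=\tfrac12\big(\dot x^2+|\dot y|^2+m^2|y|^2+x^2|y|^2+bx^2\big)+\tfrac a4x^4,\qquad y\in\mathbb R^2 .
\end{equation}
Here $b=-av^2$, $\ell=y_1\dot y_2-y_2\dot y_1$ and $E=H+m\ell+av^4/4$. The flows of $E$ and $H$ agree modulo rotations. At fixed $\ell$ there remain two degrees of freedom: $x$ and $r=|y|$, or, if $\ell=0$, $x$ and a coordinate on the line in which $y$ moves.

We allow any real $b$ in (\ref{model}). This covers a second sector of (\ref{lag}), with non-commuting gauge fields: $\phi=0$, $A_1=xe_1$, $A_2=y_1e_2$ in the rotating frame. It is (\ref{model}) with $a=0$, $b=m^2$, $\ell=0$, which is also the YM-Higgs Hamiltonian of [3]. For $m=0$ it is the $x^2y^2$ system.

With $\psi=A_1+iA_2$ and $\kappa\ge0$, the NACSH equations are
\begin{equation}\label{nacsh}
\dot\psi=-i\big(\phi^2\psi-(\phi\cdot\psi)\phi\big),\qquad
\ddot\phi=-|\psi|^2\phi+\sum_i(A_i\cdot\phi)A_i-\tfrac\kappa2(\phi^2-1)\phi .
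\end{equation}
They conserve $N=|\psi|^2$, which plays the role of the angular momentum, and $E=\dot\phi^2+|\psi\times\phi|^2+\frac\kappa4(\phi^2-1)^2$. Gauss' law, $A_1\times A_2+\phi\times\dot\phi=0$, makes the four vectors coplanar, and (\ref{nacsh}) preserves their plane. We therefore take them in $\mathbb R^2$. The constraint surface without the origin is then a connected analytic manifold $\cal G$ of dimension seven. Its symmetries include the rotations of the plane and of the phase of $\psi$.

A {\it level} is a set of fixed $(E,\ell)$, $(H,\ell)$ or $(E,N)$ on which Gauss' law holds. We write $h$ for the supremum of the topological entropy over its compact invariant subsets. We write $\Lambda$ for the supremum of the positive parts of the Lyapunov exponents of its orbits. A {\it horseshoe} is a hyperbolic set on which an iterate of a return map, taken modulo rotations, is conjugate to a full shift on at least two symbols. All couplings are arbitrary and fixed, and constants may depend on them.

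\medskip\noindent{\bf Result 1.} {\it For each $K$ there are $c,H_0>0$ such that every level of (\ref{model}) with $H\ge H_0$ and $|\ell|\le KH^{3/4}$ has a horseshoe and $h\ge cH^{1/4}$. At no fixed $\ell$ is there a real-analytic integral independent of $H$.}

\medskip\noindent{\bf Result 2.} {\it There is a set ${\cal N}\subset(0,\infty)$, independent of $\kappa$ and without finite accumulation points, with the following property. For each compact $I\subset(0,\infty)\setminus\cal N$ there are $c,E_0>0$ such that every NACSH level with $E\ge E_0$ and $N/E^{2/3}\in I$ has a horseshoe and $h\ge cE^{1/3}$. No real-analytic integral on $\cal G$ that is invariant under both rotations is independent of $E$ and $N$.}

\medskip\noindent{\bf Result 3.} {\it (a) For MCSH and YMCSH, at every $E>0$,
\[
\Lambda\le\big(4\max(1,a)\,E\big)^{1/4}.
\]
For large $E$ and $|\ell|\le KE^{3/4}$, both $h$ and $\Lambda$ lie between positive multiples of $E^{1/4}$.

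(b) Along any sequence of non-empty MCSH levels with $E\to\infty$, we have $h/E^{1/4}\to0$ if and only if $|\ell|/E^{3/4}\to\infty$. The same holds for $\Lambda$.

(c) On the levels of Result 2, both $h$ and $\Lambda$ lie between positive multiples of $E^{1/3}$.}

\medskip\noindent{\bf Result 4.} {\it Let $m>0$, and fix $\ell$ and an integer $n_0\ge1$. For a set of values of $H$ of density one, the reduced system (\ref{model}) has at least $n_0$ distinct stable elliptic periodic orbits, each surrounded by invariant tori of positive measure. At these energies it is not ergodic.}

\medskip
Density one means that the set fills a fraction of $[0,H]$ tending to one as $H\to\infty$. We shall use the following theorems.
\begin{itemize}
\item The variational principle, with the formulas of Abramov and Ruelle [16]. A return map of entropy $h_0$ on a compact invariant set, with return times at most $t_*$, gives a flow of entropy at least $h_0/t_*$. In a phase space of dimension $n$, $h\le n\Lambda$.
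\item Katok's theorem [16]. If a smooth diffeomorphism of a compact surface has an ergodic measure of positive entropy, every neighbourhood of its support contains a horseshoe.
\item Herman's theorem [17]. An elliptic fixed point of a smooth area preserving map with Diophantine rotation number is stable, and is accumulated by a set of invariant circles of positive measure. No twist condition is required.
\end{itemize}

\subsection{Scattering Analysis.}

The analysis has three steps:\\
1) Follow an orbit through a channel, where its transverse action is nearly constant and its phase turns by a large angle.\\
2) Follow it past the origin, where the action is raised or lowered according to the phase.\\
3) Combine the two passages into a horseshoe.

We first bring both systems to a common form.

\medskip\noindent{\bf Case 1: the system (\ref{model}).} Put $\varepsilon=(2H)^{-1/4}$, multiply $x,y$ by $\varepsilon$ and divide $t$ by $\varepsilon$. Then $H$ becomes $\frac12$, and $m,b,\ell$ become $\varepsilon m$, $\varepsilon^2b$ and $\sigma=\varepsilon^3\ell$. At $\varepsilon=0$,
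\[
\ddot x=-(r^2+ax^2)x,\qquad \ddot r=\sigma^2r^{-3}-x^2r,\qquad|\dot r|\le1 .
\]
For any solution of $\ddot x+(r^2+q)x=0$, differentiation gives
\begin{equation}\label{wkb}
z=\sqrt r\,x+\frac i{\sqrt r}\Big(\dot x+\frac{\dot r}{2r}x\Big),\qquad
\dot z+irz=i\Big(\frac{\ddot r}{2r^2}-\frac{3\dot r^2}{4r^3}-\frac qr\Big){\rm Re}\,z .
\end{equation}
Take $q=ax^2$ and $J=|z|^2$. For $r\ge1$ and $J\le1$ we have $rx^2\le1$, so the last bracket is $O(r^{-2})$. Put $p=\dot r-{\rm Im}(z^2)/4r$. Since $rx^2=\frac12J+\frac12{\rm Re}(z^2)$, the oscillating terms cancel and $\dot p=-\frac12J+O(r^{-2})$.

\medskip\noindent{\bf Case 2: NACSH.} Put $\varepsilon=E^{-1/6}$, multiply $\phi$ by $\varepsilon$ and $\psi$ by $\varepsilon^2$, and divide $t$ by $\varepsilon^2$. Then $E$ becomes $1$, $N$ becomes $\nu=N/E^{2/3}$, and the Higgs potential becomes $U=\frac\kappa4\varepsilon^2(r^2-\varepsilon^2)^2$, where now $r=|\phi|$. In polar form write $\phi=re_r$, $\psi=\alpha e_r+\beta e_\vartheta$. Gauss' law gives $L:=r^2\dot\vartheta=-{\rm Im}(\bar\alpha\beta)$, and
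\begin{equation}\label{polar}
\dot\alpha=\frac L{r^2}\beta,\qquad\dot\beta=-ir^2\beta-\frac L{r^2}\alpha,\qquad
\ddot r=\frac{L^2}{r^3}-r|\beta|^2-\tfrac12U' .
\end{equation}
The energy relation is $\dot r^2+L^2/r^2+r^2|\beta|^2+U=1$. Put $z=\beta\bar\alpha/|\alpha|$, $J=|z|^2$ and $p=\dot r$. Since $|L|\le|\alpha||z|$, we get $|\dot z+ir^2z|\le\nu|z|/r^2$ whenever $J<\nu$.

\medskip
Thus in Case $k$, for $\varepsilon=0$, $r\ge1$ and small $J$,
\begin{equation}\label{chan}
\frac{\dot z}z=-ir^k+O(r^{-2}),\qquad \dot r=p+O(r^{-1}),\qquad\dot p=-\frac k2r^{k-1}J+O(r^{-2}).
\end{equation}
Fix $\sigma$ or $\nu$, and take $\varepsilon=0$ until further notice. For large $R$ let $\Sigma^\pm$ be the sections $r=R$, $\pm\dot r>0$, modulo rotations. Near $z=0$ the energy determines $\dot r$, so $z$ is an analytic coordinate on each. Constants in $O(1/R)$ below do not depend on $R$ or $J$.

\medskip\noindent{\bf Step 1.} Let an orbit leave $\Sigma^+$ at $t=0$ with action $J_0>0$. Take $J_0$ so small that $J_0^{1/k}\le R^{-2}$ and $\dot r(0)=1+O(1/R)$. We claim that the orbit next meets $r=R$ transversally, on $\Sigma^-$, and that
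\begin{equation}\label{twist}
J=J_0\,e^{O(1/R)},\qquad \Delta\arg z=-c_kJ_0^{-1-1/k}e^{O(1/R)},
\end{equation}
with $c_1=8/3$ and $c_2=\pi/2$.

Set $\tau=J_0^{1/k}t$ and $s=J_0^{1/k}r$. Let $s_1=\tau-\tau^2/4$ and $s_2=\sin\tau$, whose first positive zeros are $\tau_1=4$ and $\tau_2=\pi$. Follow the orbit as long as
\[
r\ge R,\qquad\tau\le\tau_k+1,\qquad\int_0^tr^{-2}dt\le6/R .
\]
On this interval (\ref{chan}) gives $J=J_0e^{O(1/R)}$, so $J$ stays small. Also $s(0)\le1/R$ and $s\le s(0)+\tau$. Hence
\[
\frac{ds}{d\tau}=\dot r=1-\frac k2\int_0^\tau s^{k-1}d\tau+O(1/R).
\]
By Gronwall's inequality, $s-s_k$ and its derivative are $O(1/R)$. Since $s_k(\tau_k+1)<0$, the second condition cannot be the first to fail.

Nor can the third. For $\tau\le\frac12$ we have $\dot r\ge\frac12$, and for $\tau\ge\tau_k-\frac12$ we have $\dot r\le-\frac12$. Each of these stretches contributes at most $2/R$ to the integral. Between them $s\ge\frac13$, and the contribution is at most $36J_0^{1/k}\le1/R$.

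So the orbit returns to $r=R$, at $\tau=\tau_k+O(1/R)$ and with $\dot r\le-\frac12$. Integrating the first relation of (\ref{chan}) gives (\ref{twist}), since $\int_0^{\tau_k}s_k^k\,d\tau=c_k$.

\medskip\noindent{\bf Step 2.} The point $z=0$ of $\Sigma^-$ lies on a free orbit. It is $x=0$, $y=(t,-\sigma)$ in Case 1, and $\phi=te_1$, $\psi=\sqrt\nu\,e_1$ in Case 2. The Cartesian equations are regular, so the passage $\Sigma^-\to\Sigma^+$ is an analytic diffeomorphism near $z=0$. Reflection in the transverse direction sends $z$ to $-z$, so $r(t)$ is unchanged to first order in $z$.

The linearized $z$ obeys the first relation of (\ref{chan}). Therefore the limits
\[
z_\pm=\lim_{t\to\pm\infty}z(t)\exp\Big(i\int_0^tr^kdt\Big)
\]
exist, and $|z|=|z_\pm|e^{O(1/R)}$ on $\Sigma^\pm$. The scattering map $S:z_-\mapsto z_+$ is real-linear and invertible. We need a number $g>1$ and two solutions for which $|z_+/z_-|^2$ equals $g$ and $1/g$.

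\medskip\noindent{\bf Case 1.} The linearized equation is Weber's, $\ddot\xi+(t^2+\sigma^2)\xi=0$. By [18], a multiple of the parabolic cylinder function $W(-\sigma^2/2,-\sqrt2\,t)$ satisfies, as $t\to+\infty$,
\[
\sqrt t\,\xi(t)=g^{1/4}\sin\Omega+o(1),\qquad\sqrt t\,\xi(-t)=g^{-1/4}\cos\Omega+o(1).
\]
Here $\Omega=\frac12t^2+\frac12\sigma^2\log t+{\rm const}$, and
\begin{equation}\label{gain}
\sqrt g=\sqrt{1+e^{-\pi\sigma^2}}+e^{-\pi\sigma^2/2}>1 .
\end{equation}
The solutions $\xi(t)$ and $\xi(-t)$ are the required pair, for every $\sigma$. They are in quadrature at both ends, so the singular values of $S$ are $g^{\pm1/2}$. Conservation of the Wronskian gives $\det S=1$.

\medskip\noindent{\bf Case 2.} Write $\phi=te_1+\xi e_2$ and $\psi=\sqrt\nu\,e_1+(w_1+iw)e_2$. To first order $z=w_1-\sqrt\nu\,\xi/t+iw$, and (\ref{nacsh}) gives $\dot w_1+i\dot w=-it^2z$. Gauss' law is $t\dot\xi-\xi+\sqrt\nu\,w=0$. It follows that $\dot z=-it^2z+\nu w/t^2$, or
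\[
z=-\dot w/t^2+iw,\qquad t\ddot w-2\dot w+t(t^4+\nu)w=0 .
\]
The variation $w$ is analytic through $t=0$. Its Taylor coefficients obey $n(n-3)w^{[n]}=-\nu w^{[n-2]}-w^{[n-6]}$. This gives an even and an odd solution, both entire in $(t,\nu)$:
\[
w_e=1+\tfrac\nu2t^2+O(t^4),\qquad w_o=\tfrac13t^3+O(t^5).
\]
For $w=w_e+w_o$ we have $|z(t)|^2-|z(-t)|^2=4B(t)$, where $B=w_ew_o+t^{-4}\dot w_e\dot w_o$. The equation gives $\dot B=-\nu t^{-4}\frac d{dt}(w_ew_o)$, and the series give $B=\nu/t+O(t)$ as $t\to0$. Hence
\[
|z_+|^2-|z_-|^2=4\nu f(\nu),\qquad f(\nu)=\int_0^\infty\Big(\frac1{t^2}-\frac1{t^4}\frac d{dt}(w_ew_o)\Big)dt .
\]
The integrand is regular at $t=0$. For $t\ge1$ the pair $(w,\dot w/t^2)$ obeys a linear system whose matrix is real and skew up to a term of size $|\nu|/t^2$. The pair is thus bounded, locally uniformly in complex $\nu$, and the integrand is $O(t^{-2})$. So $f$ is entire.

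At $\nu=0$ we have $w_e=\cos(t^3/3)$ and $w_o=\sin(t^3/3)$. Therefore
\[
f(0)=\int_0^\infty\frac{1-\cos(2t^3/3)}{t^2}\,dt>0 .
\]
Let $\cal N$ be the set of positive zeros of $f$. It has no finite accumulation point. For $\nu\notin\cal N$ the solutions $w_e\pm w_o$, which are time reverses of each other, are the required pair.

\medskip\noindent{\bf Step 3.} Let $\theta_0$ and $\theta_1$ be the directions on $\Sigma^-$ of the solutions with ratios $1/g$ and $g$. Changing a sign if necessary, we take $\theta_0<\theta_1<\theta_0+\pi$. Put $\rho=\sqrt g$ and
\[
D=\{z:\ \delta\le|z|^2\le\rho\delta,\ \ \theta_0\le\arg z\le\theta_1\}.
\]
For small $\delta$, Steps 1 and 2 define the first return map $T$ of $\Sigma^-$ on a neighbourhood of $D$. The passage through the origin is nearly linear, so it has a continuous argument on $D$ that is bounded independently of $\delta$. By (\ref{twist}), $\arg T$ then has a continuous branch $\chi=-c_k|Tz|^{-2-2/k}e^{O(1/R)}$.

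Fix $R$ large and then $\delta$ small, so that the error factors in $\chi$ and in $|Tz|^2/|z|^2$ lie between $\rho^{-1/3}$ and $\rho^{1/3}$. With $M=c_k\delta^{-1-1/k}$ we obtain, on $D$,
\begin{equation}\label{cross}
\begin{array}{ll}
|Tz|^2<\delta\ \hbox{ if }\arg z=\theta_0,\qquad&|Tz|^2>\rho\delta\ \hbox{ if }\arg z=\theta_1,\\[3pt]
\chi<-M\rho^{-1/3}\ \hbox{ if }|Tz|^2=\delta,\qquad&\chi>-M\rho^{-1}\ \hbox{ if }|Tz|^2=\rho\delta .
\end{array}
\end{equation}
For small $\delta$ the interval $(-M\rho^{-1/3},-M\rho^{-1})$ contains two distinct translates $\Theta_1,\Theta_2$ of $[\theta_0,\theta_1]$ by multiples of $2\pi$.

With $R$ and $\delta$ fixed, $T$ involves only bounded times and transversal crossings. Since $D$ is compact, (\ref{cross}) survives small changes of $\varepsilon$ and of $\sigma$ or $\nu$. Finitely many choices of $R$ and $D$ therefore serve for all the levels in Results 1 and 2, with a common bound $t_*$ on the return time. From now on $\varepsilon$ is small and positive.

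We use the crossing argument of [15]. The sets $D_j=\{z\in D:Tz\in D,\ \chi(z)\in\Theta_j\}$ are compact and disjoint. Call a path in $D$ a crossing if it joins the two radial sides. By (\ref{cross}), a crossing has a subpath on which $|Tz|^2$ runs from $\delta$ to $\rho\delta$ without leaving that interval. On this subpath $\chi$ sweeps over both $\Theta_1$ and $\Theta_2$. Hence for each $j$ there is a subpath in $D_j$ whose image is again a crossing.

By induction, every finite word in $1,2$ is the itinerary of a point. By compactness, so is every bi-infinite sequence. The maximal invariant set in $D_1\cup D_2$ thus has the full two-shift as a factor, and the reduced flow has entropy at least $\log2/t_*$. The bound passes to the unreduced flow, of which the reduced flow is a factor. In the original time it reads $h\ge cH^{1/4}$ in Case 1 and $h\ge cE^{1/3}$ in Case 2.

The map $T$ embeds a closed disc containing $D$ in its interior, so it extends to a diffeomorphism of the sphere. Katok's theorem then gives a horseshoe inside this disc.

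Integrals are excluded by Moser's argument [14]. An invariant analytic integral restricts to a $T$-invariant analytic function on the disc. (When $\ell=0$ and $y$ moves on a line, use $T^2$.) The shift and its powers have dense orbits, so this function is constant on the horseshoe and on its local stable curves. These curves form a Cantor family, so the function is constant along short transversals, and hence on the disc. This holds for an open set of levels. The integral is therefore dependent on the known ones on an open set, and by analyticity everywhere.

This establishes Results 1 and 2.

\section{Order-Chaos Transitions.}

How strong can this chaos become, where does it end, and how much order survives inside it? We take the first two questions together.

\subsection{Growth of the Lyapunov Exponent.}

In a channel the frequencies are much larger than $E^{1/4}$, so a bound by the norm of the Jacobian is too weak. We use instead the fact that $V$ is a sum of squares. With $q=(A_1,A_2,\phi)$ we have $V=\frac12|F(q)|^2$, where
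\[
F=\big(A_1\times A_2,\ A_1\times\phi,\ A_2\times\phi,\ \sqrt{a/2}\,(\phi^2-v^2)\big).
\]
The second derivative of $F$ is constant. For $\xi,\eta\in(\mathbb R^3)^3$,
\[
|F''(\xi,\eta)|^2\le2\sum_{i\ne j}|\xi_i|^2|\eta_j|^2+2a|\xi_3|^2|\eta_3|^2\le2\max(1,a)|\xi|^2|\eta|^2 .
\]
The equation of motion is $\ddot q+{\cal B}\dot q=-F'^TF$, where the Chern-Simons matrix $\cal B$ is constant and skew. For a variation $\xi$ put
\[
\mu=(4\max(1,a)E)^{1/4},\qquad w^2=|\dot\xi|^2+|F'\xi|^2,\qquad{\cal Q}=w^2+\mu^2|\xi|^2 .
\]
In $\dot{\cal Q}$ the terms $F'\xi\cdot F'\dot\xi$ cancel and $\cal B$ drops out. Using $|\dot q|^2+|F|^2=2E$ and the Cauchy-Schwarz inequality,
\[
\tfrac12\dot{\cal Q}=F'\xi\cdot F''(\dot q,\xi)-F\cdot F''(\xi,\dot\xi)+\mu^2\xi\cdot\dot\xi\le2\mu^2|\xi|w\le\mu{\cal Q}.
\]
Hence $\Lambda\le\mu$ for YMCSH, and so for its MCSH sector. If $|\ell|\le KE^{3/4}$, then $H/E\to1$ as $E\to\infty$. Result 1 then gives $cE^{1/4}\le h\le18\Lambda$ for both systems, which proves Result 3(a). In particular, {\bf the nearly linear growth reported in [1] cannot continue to high energy.}

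For Result 3(b), rescale MCSH as in Case 1, but in the non-rotating frame and so that $E=\frac12$. Then $|\dot y|\le1$ and $|x|r\le1$. The scaled mass is at most one when the original energy is large, so the scaled angular momentum obeys $|\sigma|\le r+r^2$. If $|\sigma|>2$, the whole level lies in $r\ge R:=\sqrt{|\sigma|/2}$. A variation $(\xi,\eta)$ of $(x,y)$ satisfies
\[
\ddot\xi+(r^2+O(1))\xi=-2x\,y\cdot\eta,\qquad\ddot\eta+{\cal B}\dot\eta=-x^2\eta-2x\xi y .
\]
With $w^2=\dot\xi^2+r^2\xi^2$ this gives
\[
w\dot w\le Cw^2/R+2w|\eta|,\qquad\dot\eta\cdot\ddot\eta\le\big(|\eta|/R^2+2w/R\big)|\dot\eta| .
\]
Now take $\mu=R^{-1/3}$ and ${\cal Q}=\mu^4w^2+\mu^2|\eta|^2+|\dot\eta|^2$. Then $\dot{\cal Q}\le C\mu{\cal Q}$. In the original units,
\[
h\le6\Lambda\le CE^{1/4}\big(E^{3/4}/|\ell|\big)^{1/6}.
\]
This proves one implication of Result 3(b). The other follows by applying Result 3(a) to a subsequence on which $|\ell|/E^{3/4}$ is bounded.

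For NACSH use the scaling of Case 2. Where $r\ge1$, take $(r,\dot r,\vartheta,\alpha,\beta)$ as coordinates on $\cal G$. On the level, $|\alpha|^2+|\beta|^2=\nu$ and $r|\beta|\le1$, and $U\le1$ makes $U''$ bounded. So the Jacobian of (\ref{polar}) and of $\dot\vartheta=L/r^2$ is bounded uniformly in $\varepsilon$, apart from the skew block $\delta\beta\mapsto-ir^2\delta\beta$.

Give $\cal G$ a metric that is Euclidean in these coordinates for $r\ge2$ and Cartesian for $r\le1$, with a smooth interpolation between. The parts of the levels with $r\le2$ lie in one compact set. Tangent vectors therefore grow at a uniformly bounded rate everywhere. This metric differs from the Cartesian one by factors polynomial in $r$, and $|\dot r|\le1$, so the exponents are the same in both. In the original time, $cE^{1/3}\le h\le7\Lambda\le CE^{1/3}$. This completes Result 3.

\subsection{Creation and Destruction of KAM Tori.}

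Return to (\ref{model}) in its original units, with $m>0$ and $\ell$ fixed. Let $P=\sqrt{2H}\to\infty$ and $\varepsilon=P^{-1/2}$. We first find the limit of a return map near the orbit
\[
x=0,\qquad y_0=(r_+\sin mt,\,-r_-\cos mt),
\]
where $mr_+r_-=\ell$, $m^2(r_+^2+r_-^2)=P^2$ and $r_+>|r_-|$. Here $r_-=O(1/P)$, and $r_0=|y_0|$ has period $t_0=\pi/m$. The phase $\theta(t)=\int_0^tr_0\,dt$ satisfies $\theta(t_0)=2P/m^2+O(1/P)$.

Let $u_*$ solve $u_*''+\tau^2u_*=0$, with $u_*\sim\tau^{-1/2}e^{-i\tau^2/2}$ as $\tau\to+\infty$. For $Z\in\mathbb C$, the solution ${\rm Re}(Zu_*)$ has $z_+=Z$. Define $u$ by
\[
\ddot u+(r_0^2+b)u=0,\qquad u(0)=P^{-1/4}u_*(0),\qquad\dot u(0)=P^{1/4}u_*'(0).
\]
Then ${\rm Im}(\bar u\dot u)=-1$.

Within a time $R\varepsilon$ of $0$ or $t_0$, this equation, written in the time $t/\varepsilon$, tends to Weber's equation with $\sigma=0$. In between we apply (\ref{wkb}) to ${\rm Re}(Zu)$, with $r=r_0$ and $q=b$. We have $\ddot r_0=\ell^2r_0^{-3}-m^2r_0$, $|\dot r_0|\le P$ and $\frac12P\min(t,t_0-t)\le r_0\le P/m$. So the bracket in (\ref{wkb}) is $O(P^2/r_0^3)$, and its integral over $[R\varepsilon,t_0-R\varepsilon]$ is $O(R^{-2})$, uniformly in $P$. Taking $R=1$ gives (i) below. Letting $P\to\infty$ and then $R\to\infty$ gives (ii) and (iii).
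\begin{itemize}
\item[(i)] $P^{1/4}|u|$ and $r_0|u|^2$ are uniformly bounded on $[0,t_0+\varepsilon]$.
\item[(ii)] $\sqrt{r_0}\,ue^{i\theta}\to1$ uniformly on compact subsets of $(0,t_0)$.
\item[(iii)] ${\rm Re}[Z(u,\dot u)(t_0)]={\rm Re}[Z'(u,\dot u)(0)]$, where $Z'=S(e^{-2iP/m^2}Z)+o(|Z|)$ and $S$ is the scattering map for $\sigma=0$.
\end{itemize}

For a solution of the full system write $(x,\dot x)={\rm Re}[Z(t)(u,\dot u)]$ and $y=y_0+\eta$. Variation of constants gives the exact equations
\begin{align*}
\dot Z&=-\tfrac i2\big(2y_0\cdot\eta+|\eta|^2+ax^2\big)\big(Z|u|^2+\bar Z\bar u^2\big),\\
\ddot\eta+m^2\eta&=-\tfrac12\big(|Z|^2|u|^2+{\rm Re}(Z^2u^2)\big)(y_0+\eta).
\end{align*}
The right sides are polynomials in $Z,\bar Z,\eta$, and by (i) their coefficients are bounded. Those without a factor $y_0$ tend to zero uniformly. By (ii), $y_0|u|^2\to e_1$ and $y_0u^2-e^{-2i\theta}e_1\to0$ on $(0,t_0)$. The primitive of $e^{-2i\theta}$ tends to zero, by an integration by parts on compact subintervals. So the primitives of all the coefficients converge uniformly to those of the system
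\begin{equation}\label{avg}
\dot Z=-i\eta_1Z,\qquad\ddot\eta+m^2\eta=-\tfrac12|Z|^2e_1 .
\end{equation}
In the integral form of the equations, integrate the differences of coefficients by parts. They contribute $o(1)$ while the solution is bounded. Gronwall's inequality then gives convergence to the solutions of (\ref{avg}), uniformly for bounded initial data. The variational equations have the same coefficients, so the convergence is $C^1$ in the initial data. For $\eta(0)=\dot\eta(0)=0$, (\ref{avg}) gives
\[
\eta_1=-\frac{|Z|^2}{2m^2}(1-\cos mt),\qquad Z(t_0)=Z(0)\,e^{i\pi|Z(0)|^2/2m^3}.
\]

Take the section $y\cdot\dot y=0$, $|y|\le1$. Modulo rotations its points have $\dot y=(p_0,0)$ and $y=(0,-\ell/p_0)$, with $p_0>0$. We use the coordinate $Z$ given by $(x,\dot x)={\rm Re}[Z(u,\dot u)(0)]$. The return map ${\cal T}_P$ preserves area and is analytic in $Z$ and $P$.

For bounded $Z$ we have $\dot x=O(P^{1/4})$. The energy relation then gives $p_0=mr_++O(P^{-1/2})$, so $\eta(0)$ and $\dot\eta(0)$ tend to zero in $C^1$. Within a time $O(1/P)$ of $t_0$, the function $y\cdot\dot y$ and its $Z$-derivatives are $O(P)$, while its time derivative is $P^2(1+o(1))$. The return time is therefore $t_0+O(1/P)$ in $C^1$. This delay changes $Z$, $P^{1/4}u$ and $P^{-1/4}\dot u$ by $o(1)$ in $C^1$. Together with (iii),
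\begin{equation}\label{limit}
{\cal T}_P(Z)=S\Big(\exp\Big[i\Big(\frac{\pi|Z|^2}{2m^3}-\frac{2P}{m^2}\Big)\Big]Z\Big)+o(1)
\end{equation}
in $C^1$ on bounded sets. The limit does not depend on $a$, $b$ or $\ell$. Maps of this form are known from the parametrically kicked Kerr oscillator [19].

By (\ref{gain}), $S$ is the matrix ${\rm diag}(\sqrt g,1/\sqrt g)$ placed between two rotations, with $g=3+2\sqrt2$ and $g+1/g=6$. After a fixed rotation and dilation of $Z$, the limit map acts on $\zeta=X+iY$ as
\[
{\cal F}(\zeta)=G\big(e^{i(|\zeta|^2-\pi\gamma)}\zeta\big),\qquad G(X,Y)=(-\sqrt g\,Y,\ X/\sqrt g),
\]
where $\gamma=2P/\pi m^2+{\rm const}$. Note that $G^2=-1$, and that ${\cal F}^2$ depends only on $\gamma$ modulo one.

This map has a family of periodic orbits that can be found exactly. Let $n$ be an integer and $d$ an odd positive integer. We look for $\zeta$ with
\begin{equation}\label{per}
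|\zeta|^2=J_1:=\pi(\gamma+n)>0,\qquad|G\zeta|^2=J_2:=J_1+\pi d .
\end{equation}
These equations say that $(g-1/g)X^2=gJ_1-J_2$ and $(g-1/g)Y^2=J_2-J_1/g$. The right sides have a positive sum. There is thus a solution with $X,Y>0$ as soon as their product
\[
Q=6J_1J_2-J_1^2-J_2^2=\pi^2\big[(2\gamma+2n+d)^2-2d^2\big]
\]
is positive.

Because $d$ is odd, ${\cal F}^2=\Phi_2\circ\Phi_1$, where
\[
\Phi_1(\zeta)=e^{i(|\zeta|^2-J_1)}\zeta,\qquad\Phi_2(\zeta)=G^{-1}e^{i(|G\zeta|^2-J_2)}G\zeta .
\]
Both maps fix the solution of (\ref{per}). Their derivatives there are the shears $1+v_j\otimes f_j$. Here $v_1=(-Y,X)$ and $v_2=(-gY,X/g)$, while $f_1,f_2$ are the differentials of $|\zeta|^2$ and $|G\zeta|^2$. One finds $f_j(v_j)=0$ and $f_2(v_1)=-f_1(v_2)=2(g-1/g)XY$. Hence
\begin{equation}\label{trace}
{\rm tr}\,D{\cal F}^2=2+f_1(v_2)f_2(v_1)=2-4Q .
\end{equation}
The orbit is created at $Q=0$, is elliptic for $0<Q<1$, and is hyperbolic for $Q>1$. It is thus elliptic when $\gamma$ lies, modulo one, in the window
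\[
I_d=(d\omega,\ d\omega+l_d),\qquad\omega=\frac{\sqrt2-1}2,\qquad
l_d=\frac{\sqrt{2d^2+\pi^{-2}}-\sqrt2\,d}2\ge\frac1{60d}.
\]

Almost every $\gamma$ lies in infinitely many windows. This is a statement of Kurzweil's type [20], and it has a short proof here. Write $d=2j+1$ with $j_0\le j<2j_0$, so that $d\omega\equiv j\sqrt2+\omega$ modulo one. For an integer $n\ge1$, the number $n\sqrt2$ is at least $1/(4n)$ from the nearest integer $n'$, since $|2n^2-n'^2|\ge1$. So these $j_0$ windows begin with disjoint arcs of length $1/(240j_0)$. By equidistribution of $j\sqrt2$, they cover at least $1/480$ of any given arc once $j_0$ is large. The set of points in infinitely many windows then fills at least $1/480$ of every arc. By Lebesgue's density theorem its complement is null.

Now fix $n_0$ and $\delta>0$. Choose finitely many closed arcs $I_d'\subset I_d$ of positive length, with distinct $d$, such that the set $\Gamma$ of points lying in at least $n_0$ of them has measure greater than $1-\delta$.

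Consider an interval of large $P$ on which $\gamma$ crosses $I_d'$. The fixed point of ${\cal F}^2$ is uniformly non-degenerate there. By (\ref{limit}) and the implicit function theorem, ${\cal T}_P^2$ has a nearby elliptic fixed point, analytic in $P$, with trace $2-4Q+o(1)$. This trace is analytic, and it is not constant because $Q$ differs at the two ends of $I'_d$. The rotation number is therefore Diophantine for almost every $P$ in the interval, and Herman's theorem applies. Different $d$ give different orbits, since $J_2-J_1=\pi d$.

Finally, $\gamma=2\sqrt{2H}/\pi m^2+{\rm const}$ is equidistributed modulo one, and $\Gamma$ is a finite union of arcs. The energies with $n_0$ such orbits thus have lower density at least $1-\delta$, for every $\delta>0$. The tori bound invariant sets that have neither zero nor full measure. This establishes Result 4.

The same argument on a closed arc with $Q>1$ gives a hyperbolic orbit of ${\cal T}_P^2$. {\bf For each odd $d$ and at large energy, an island appears and its centre then loses stability every time $\sqrt{2H}$ increases by $\pi m^2/2$.} The topological mass sets the period of this alternation, while the horseshoes persist throughout.

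Several questions remain open. Our lower bounds concern topological entropy, and we have not shown that chaotic orbits occupy positive volume. The energy thresholds are not explicit, and the values $\nu\in\cal N$ would require the nonlinear terms of the scattering. For YMCSH the horseshoes and tori lie in the two invariant sectors of Section 2, and their transverse stability has still to be determined. The same is true of their stability under spatially varying perturbations, which is the next step towards the field theory.

\section{REFERENCES}
1) B.A. Bambah, C. Mukku, M.S. Sriram and S. Lakshmibala, ``Gauge Theoretic Chaology'', hep-th/0203177.\\
2) B.A. Bambah, S. Lakshmibala, C. Mukku and M.S. Sriram, Phys. Rev. {\bf D47}, 4677 (1993). M.S. Sriram et al., Phys. Rev. {\bf D49}, 4246 (1994). C. Mukku et al., J. Phys. {\bf A30}, 3003 (1997).\\
3) S.G. Matinyan, G.K. Savvidy and N.G. Ter-Arutyunyan-Savvidy, Sov. Phys. JETP {\bf 53}, 421 (1981); JETP Lett. {\bf 34}, 590 (1981).\\
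4) B.V. Chirikov and D.L. Shepelyanskii, JETP Lett. {\bf 34}, 163 (1981). E.S. Nikolaevskii and L.N. Shur, JETP Lett. {\bf 36}, 218 (1982).\\
5) S.L. Ziglin, Funct. Anal. Appl. {\bf 17}, 6 (1983); {\bf 31}, 3 (1997).\\
6) S. Shi and W. Li, Discrete Contin. Dyn. Syst. {\bf 33}, 1645 (2013). J. Llibre and C. Valls, J. Nonlinear Math. Phys. {\bf 23}, 234 (2016). W. Szumi\'nski and A.J. Maciejewski, arXiv:2603.20712.\\
7) A. Giansanti and P.D. Simic, Phys. Rev. {\bf D38}, 1352 (1988). T. Kawabe, Phys. Lett. {\bf B343}, 254 (1995).\\
8) D. Berenstein and D. Kawai, Phys. Rev. {\bf D95}, 106004 (2017). K. Ba\c skan and S. K\"urk\c c\"uo\u glu, arXiv:2101.05649.\\
9) H.B. Nielsen, H.H. Rugh and S.E. Rugh, chao-dyn/9605013. K. Ba\c skan, S. K\"urk\c c\"uo\u glu, O. Oktay and C. Ta\c sc\i, arXiv:1912.00932.\\
10) K. Hashimoto, K. Murata, N. Tanahashi and R. Watanabe, arXiv:2112.11163.\\
11) G. Sohos, T. Bountis and H. Polymilis, Nuovo Cimento {\bf B104}, 339 (1989). P. Dahlqvist and G. Russberg, Phys. Rev. Lett. {\bf 65}, 2837 (1990).\\
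12) L. Kofman, A. Linde and A.A. Starobinsky, Phys. Rev. {\bf D56}, 3258 (1997). T. Charters, A. Nunes and J.P. Mimoso, hep-ph/0701095.\\
13) L.M. Lerman, Selecta Math. Soviet. {\bf 10}, 297 (1991). A. Mielke, P. Holmes and O. O'Reilly, J. Dyn. Diff. Eq. {\bf 4}, 95 (1992). C. Grotta Ragazzo, Commun. Math. Phys. {\bf 166}, 255 (1994).\\
14) J. Moser, {\bf Stable and Random Motions in Dynamical Systems} (Princeton University Press, 1973).\\
15) J. Kennedy and J.A. Yorke, Trans. Amer. Math. Soc. {\bf 353}, 2513 (2001).\\
16) A. Katok and B. Hasselblatt, {\bf Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995), Section 4.5, and Theorem S.5.9 of the Supplement by A. Katok and L. Mendoza. L.M. Abramov, Dokl. Akad. Nauk SSSR {\bf 128}, 873 (1959). D. Ruelle, Bol. Soc. Bras. Mat. {\bf 9}, 83 (1978).\\
17) B. Fayad and R. Krikorian, ``Herman's last geometric theorem'', Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42}, 193 (2009). See also H. R\"ussmann, Ergod. Th. Dynam. Sys. {\bf 22}, 1551 (2002).\\
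18) NIST Digital Library of Mathematical Functions, Section 12.14.\\
19) G.J. Milburn, Phys. Rev. {\bf A41}, 6567 (1990).\\
20) J. Kurzweil, Studia Math. {\bf 15}, 84 (1955).

\end{document}
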